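\documentclass[conference,10pt,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Req}[1]{\mathsf{Req}\,#1?}
\newcommand{\pr}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Tensor Completeness for Probabilistic Programs:\\
A Short Proof and the Infinitary Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowler, Goncharov and Levy proved that, for well-founded programs with
countable probabilistic choice and I/O operations of finite arity, trace
equivalence is axiomatized by the tensor of the two theories. We give a
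short proof of their theorem that does without their steady normal forms.
Every program is a series of pieces with finitely many traces. Once each
piece is spread over infinitely many terms, the series of two trace
equivalent programs necessarily interleave, and so are two bracketings of
one sum.

By adding a compactness argument, we also remove the restriction on
arities. This solves the tensor completeness problem that those authors
left open.
\end{abstract}

\section{Introduction}

\subsection{The axiomatization problem}

When no observer can tell two programs apart, one would like to prove them
equal from a few algebraic laws. We study this question for sequential
programs that exchange messages with a user and make random choices.

\paragraph*{Programs}
A \emph{signature} is a set $K$ of \emph{outputs}, together with a set
$\Ar(k)$ of \emph{inputs} for each $k\in K$. It is \emph{finitary} if every
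$\Ar(k)$ is finite; the set $K$ may have any size. Programs are generated
inductively by
\[
  M ::= \Req{k}(M_i)_{i\in\Ar(k)} \;\Big|\; \sum_{n\in\N}p_n\cdot M_n ,
\]
where the $p_n$ are nonnegative reals with sum $1$. The first program
prints $k$ and continues as $M_i$ if the user answers $i$. The second
continues as $M_n$ with probability $p_n$.

\paragraph*{Two equivalences}
Programs are \emph{trace equivalent} if they give the same probability to
every finite dialogue with the user. They are \emph{tensor-equivalent},
written $M\equiv N$, if they are related by the least congruence containing
the laws of Figure~\ref{fig:laws}. These laws preserve traces. The
\emph{tensor completeness problem} asks whether, conversely, trace
equivalent programs are tensor-equivalent.

\begin{figure*}[t]
\begin{align}
  \sum_{n\in\N}\delta_{n,m}\cdot M_n &= M_m \label{eq:dirac}\\
  \sum_{n\in\N}p_n\cdot\sum_{m\in\N}q_{n,m}\cdot M_m
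    &= \sum_{m\in\N}\Bigl(\sum_{n\in\N}p_nq_{n,m}\Bigr)\cdot M_m
    \label{eq:flat}\\
  \sum_{n\in\N}p_n\cdot\Req{k}(M_{n,i})_{i\in\Ar(k)}
    &= \Req{k}\Bigl(\sum_{n\in\N}p_n\cdot M_{n,i}\Bigr)_{i\in\Ar(k)}
    \label{eq:tensor}
\end{align}
\caption{The $\omega$-convex laws \eqref{eq:dirac}, \eqref{eq:flat} and the
tensor law \eqref{eq:tensor}. Here $\delta_{n,m}$ is the Kronecker delta.}
\label{fig:laws}
\end{figure*}

\paragraph*{Results}
The main theorem of Bowler, Goncharov and Levy \cite[Thm.~VII.9]{BGL} gives
a positive answer for finitary signatures. They leave the general case open.
We give
\begin{itemize}
\item a short proof of their theorem (Theorem~\ref{thm:fin});
\item an extension of that proof to all signatures (Theorem~\ref{thm:all}).
\end{itemize}

\subsection{The proof by example}

Say that two series \emph{interleave} if each partial sum of either one
lies below some partial sum of the other, comparing probabilities dialogue
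by dialogue. Interleaving series of well-founded pieces turn out to be
tensor-equivalent. However, the series we are handed need not interleave.

\begin{example}
Take a binary operation $\star$ and constants $a,b,c$. The following trace
equivalent programs come from \cite[Ex.~I.1]{BGL}:
\begin{align*}
 M&=\tfrac12\, a\star c+\tfrac14\, b\star(a\star c)
     +\tfrac18\, b\star(b\star(a\star c))+\cdots\\
 N&=\tfrac12\, b\star c+\tfrac14\, a\star(b\star c)
     +\tfrac18\, a\star(a\star(b\star c))+\cdots
\end{align*}
Consider the dialogue in which $\star$ is printed, the user picks the left
argument, and $a$ is printed. The first term of $M$ gives it probability
$\frac12$, which the partial sums of $N$ approach but never reach. So no
partial sum of $N$ lies above that term.

Now split the term as $\frac14\,a\star c+\frac18\,a\star c+\cdots$. Any
finite part of this sum stays strictly below the limit on the finitely many
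dialogues that it can produce. Some partial sum of $N$ therefore lies above
it. For instance, the first two terms of $N$ suffice for
$\frac14\,a\star c$.
\end{example}

Our proof for finitary signatures applies this splitting to every term.

\subsection{Related work}

The closest work is \cite{BGL}, which contains the only earlier proof known
to us. That proof puts programs into \emph{steady normal form}: a series
each of whose partial sums stays below the total by a uniform margin on its
support. It establishes an approximation lemma for such margins, converts
steady pre-normal forms into steady normal forms, and then carries the
margins through each program constructor
\cite[Lemmas~VII.2, VII.4, VII.6]{BGL}. We need none of these notions or
lemmas. They are replaced by the observation about finite supports in the
example above. Steady normal forms can fail to exist when arities are
infinite \cite[Prop.~VII.8]{BGL}, and our extension does not use them either.

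We do retain three ideas from \cite{BGL}. Lemma~\ref{lem:unique} is their
Proposition~V.5, Lemma~\ref{lem:series} is a variant of their light normal
form (Lemma~VI.5), and Lemma~\ref{lem:inter} isolates the rebracketing in
the proof of their Lemma~VII.5. All three are proved in full below. The new
ingredients are those of Sections~\ref{sec:fin} and~\ref{sec:all}. Strict
inequality on a finite support is familiar from the way-below relation of
domain theory, notably for probabilistic powerdomains \cite{Jones}.

The $\omega$-convex laws are those of superconvex spaces \cite{Konig}, and
tensors of theories originate with Freyd \cite{Freyd}. Completeness for
nondeterministic choice was proved by Bowler, Levy and Plotkin \cite{BLP}.
Coalgebraic axiomatizations of probabilistic traces, for calculi with
finite choice and recursion, appear in \cite{SS,CMNSSS}.

\subsection{Structure of paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:wf} proves the
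three lemmas just mentioned. Section~\ref{sec:fin} completes the proof for
finitary signatures. Section~\ref{sec:all}, which is not needed for that
proof, treats arbitrary signatures. We conclude in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Plays and trace semantics}

A \emph{play} is a finite sequence $k_0.i_0.k_1.i_1\ldots$ of alternating
outputs and inputs, with $i_r\in\Ar(k_r)$. It is \emph{active-ending} if it
is the empty play $\varepsilon$ or ends with an input. Infinite plays are
defined in the same way.

\begin{definition}
A \emph{play-measure} is a function $\tau$ from plays to $[0,\infty)$ such
that
\[
  \tau(t)=\sum_{k\in K}\tau(t.k),\qquad \tau(t.k.i)=\tau(t.k)
\]
for all active-ending $t$, all $k\in K$ and all $i\in\Ar(k)$. Its
\emph{weight} is $w(\tau)=\tau(\varepsilon)$, and its \emph{support} is the
set of plays where it is positive.
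\end{definition}

Values cannot increase along a play. So they are bounded by the weight, and
the support is closed under prefixes. We order, scale and add play-measures
pointwise, allowing countable sums of finite total weight. If
$\rho\le\tau$, then $\tau-\rho$ is a play-measure. We write $\tau/k.i$ for
the play-measure $s\mapsto\tau(k.i.s)$, which has weight $\tau(k)$.

The \emph{trace} $\Tr(M)$ is the play-measure of weight $1$ given by the
following clauses (this is the compositional form of the semantics in
\cite[Sec.~III]{BGL}):
\begin{itemize}
\item $\Tr(\sum_n p_n\cdot M_n)=\sum_n p_n\Tr(M_n)$;
\item $\Tr(\Req{k}(M_i)_i)$ sends $\varepsilon$ and $k$ to $1$, sends
  $k.i.s$ to $\Tr(M_i)(s)$, and sends all other plays to $0$.
\end{itemize}
Trace equivalence means equality of traces. It is a congruence, and the two
sides of each law in Figure~\ref{fig:laws} have the same trace. Hence we
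have \emph{soundness}: $M\equiv N$ implies $\Tr(M)=\Tr(N)$.

\subsection{Weighted programs}

To avoid normalizing coefficients, we use the standard passage from a convex
space to its cone. A \emph{weighted program} is a formal multiple $a\cdot M$
of the $\equiv$-class of a program, with \emph{weight} $a>0$, or else a
symbol $0$ of weight $0$. We write $M$ for $1\cdot M$ and read $0\cdot M$ as
$0$. Scalars act on the weight. A countable family with total weight
$a\in(0,\infty)$ has the sum
\[
  \sum_n a_n\cdot M_n \;=\; a\cdot\Bigl(\sum_n \frac{a_n}{a}\cdot M_n\Bigr),
\]
where zero terms are dropped and a finite choice is padded with terms of
probability $0$. A family of total weight $0$ has sum $0$.

Up to $\equiv$, a nested choice depends only on the total probability it
gives to each program. To see this, list the programs involved in one
sequence, express each as a choice over that sequence by \eqref{eq:dirac},
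and flatten by \eqref{eq:flat}. Thus sums of weighted programs may be
reordered and bracketed freely, and scalar multiplication distributes over
countable sums on both sides. We shall never cancel weighted programs or
take limits of them.

For weighted programs $x_i=a\cdot M_i$ $(i\in\Ar(k))$ of common weight $a$,
put $k_a(x_i)_i=a\cdot\Req{k}(M_i)_i$, which is $0$ when $a=0$. We call this
a \emph{request}. The tensor law becomes
\begin{equation}\label{eq:merge}
  \sum_n k_{a_n}(x_{n,i})_i = k_{a}\Bigl(\sum_n x_{n,i}\Bigr)_i ,
  \quad a=\sum_n a_n .
\end{equation}
By soundness we may put $\Tr(a\cdot M)=a\,\Tr(M)$ and $\Tr(0)=0$. This map
preserves weights, scalar multiples and countable sums.

\section{Well-founded Play-Measures and Series}\label{sec:wf}

The signature is arbitrary in this section.

\begin{definition}
A play-measure is \emph{finite} if its support is finite. It is
\emph{well-founded} if no infinite play has all its finite prefixes in the
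support.
\end{definition}

Finite play-measures are well-founded. Both classes are downward closed, and
closed under scalar multiples and finite sums. (If two prefix-closed sets
cover the prefixes of an infinite play, one of them contains all those
prefixes.)

\begin{lemma}\label{lem:unique}
Each well-founded play-measure $\tau$ is the trace of exactly one weighted
program, which we denote by $\pr{\tau}$.
\end{lemma}
\begin{proof}
By induction on programs, every weighted program is a countable sum of
requests. Merging those with the same output by \eqref{eq:merge}, we can
write it as
\[
  \sum_{k\in K}k_{a_k}(x_{k,i})_i ,
\]
with only countably many $a_k$ nonzero. Such an expression has trace $\tau$
exactly when $a_k=\tau(k)$ and $\Tr(x_{k,i})=\tau/k.i$ for all $k$ and $i$.
So the claim holds for $\tau$ if it holds for every $\tau/k.i$. It also
holds for $\tau=0$. The result follows by well-founded induction on the
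support.
\end{proof}

In particular, for a countable family of play-measures,
\begin{equation}\label{eq:add}
  \Bigl\langle\sum_n\tau_n\Bigr\rangle=\sum_n\pr{\tau_n}
  \quad\text{if $\textstyle\sum_n\tau_n$ is well-founded,}
\end{equation}
because the right-hand side has the required trace.

\begin{lemma}\label{lem:series}
Every program $M$ can be written as $\sum_{n\in\N}\pr{\xi_n}$ with each
$\xi_n$ well-founded. If the signature is finitary, each $\xi_n$ can be
taken finite.
\end{lemma}
\begin{proof}
Call a weighted program \emph{small} if its trace is well-founded (for the
second statement: finite). Small weighted programs are closed under scalar
multiples, finite sums and each $k_a$; for the second statement, this last
point is where we use that $\Ar(k)$ is finite. By Lemma~\ref{lem:unique} it
suffices to show, by induction on $M$, that $M$ is a countable sum of small
terms. The case of a choice is immediate.

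Let $M=\Req{k}(M_i)_i$. Fix $i$ and write $M_i=\sum_m z_m$ with each $z_m$
small and nonzero. Partition $[0,1)$ into consecutive intervals $I_m$ whose
lengths are the weights of the $z_m$. The interval
$J_n=[1-2^{-n},1-2^{-n-1})$ meets only finitely many of them, so
\[
  x_{n,i}=\sum_m\frac{|I_m\cap J_n|}{|I_m|}\cdot z_m
\]
is small. It has weight $2^{-n-1}$, and $M_i=\sum_n x_{n,i}$. Now
\eqref{eq:merge} gives $M=\sum_n k_{2^{-n-1}}(x_{n,i})_i$, a sum of small
terms.
\end{proof}

\begin{lemma}[Interleaving]\label{lem:inter}
Let $\sum_n\xi_n$ and $\sum_n\eta_n$ be series of well-founded
play-measures, each of finite total weight. Suppose that every partial sum
of either series is at most some partial sum of the other. Then
$\sum_n\pr{\xi_n}=\sum_n\pr{\eta_n}$.
\end{lemma}
\begin{proof}
Choose $0=\rho_0\le\rho_1\le\rho_2\le\cdots$ so that $\rho_1,\rho_3,\ldots$
are ever longer partial sums of the first series, and $\rho_2,\rho_4,\ldots$
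are ever longer partial sums of the second. Each $\rho_j$ is well-founded,
so we can put $z_j=\pr{\rho_{j+1}-\rho_j}$. Bracket each series at its
chosen partial sums and apply \eqref{eq:add} to each bracket:
\begin{align*}
  \textstyle\sum_n\pr{\xi_n}  &= z_0+(z_1+z_2)+(z_3+z_4)+\cdots\\
  \textstyle\sum_n\pr{\eta_n} &= (z_0+z_1)+(z_2+z_3)+\cdots
\end{align*}
Both are equal to $\sum_j z_j$.
\end{proof}

\section{Completeness for Finitary Signatures}\label{sec:fin}

We can now prove the theorem of Bowler, Goncharov and Levy.

\begin{theorem}\label{thm:fin}
Over a finitary signature, two programs are tensor-equivalent if and only
if they are trace equivalent.
\end{theorem}
\begin{proof}
One direction is soundness. For the other, let $\Tr(M)=\Tr(N)=\sigma$. By
Lemma~\ref{lem:series}, we have $M=\sum_n\pr{\xi_n}$ and
$N=\sum_n\pr{\eta_n}$ with all $\xi_n$ and $\eta_n$ finite. In both series,
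replace each term $x$ by the terms $\frac12x,\frac14x,\frac18x,\ldots$ and
list the results in a single sequence. This changes neither sum.

Let $\rho$ be the trace of a partial sum of either new series. That partial
sum omits a positive multiple of each of its terms, so $\rho(s)<\sigma(s)$
for every $s$ in the support of $\rho$. The traces of the partial sums of
the other series increase pointwise to $\sigma$. Since the support of $\rho$
is finite, one of them is at least $\rho$. Lemma~\ref{lem:inter} now gives
$M\equiv N$.
\end{proof}

\section{Completeness for Arbitrary Signatures}\label{sec:all}

With infinite arities, the pieces given by Lemma~\ref{lem:series} can have
infinite support, and splitting them by scalars is no longer enough. We
shall instead cut from each piece a part of small weight that covers
wherever the other series is lagging. The next lemma makes one such cut.

\begin{lemma}[Trimming]\label{lem:trim}
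For play-measures $\alpha$ and $\beta$, there is a play-measure $\gamma$
with $\gamma\le\max(\alpha-\beta,0)$ pointwise and
$w(\gamma)\ge w(\alpha)-w(\beta)$.
\end{lemma}
\begin{proof}
Put $g=\max(\alpha-\beta,0)$, and for active-ending $t$ put
$G(t)=\sum_k g(t.k)$. Then $g(t)\le G(t)\le\alpha(t)$ and
$g(t.k.i)=g(t.k)$. Define $\gamma(\varepsilon)=g(\varepsilon)$ and
\[
  \gamma(t.k)=\gamma(t.k.i)=\gamma(t)\,\frac{g(t.k)}{G(t)},
\]
read as $0$ if $G(t)=0$. If $\gamma(t)\le g(t)$, then $\gamma(t)\le G(t)$,
so $\gamma(t.k)\le g(t.k)$ and $\sum_k\gamma(t.k)=\gamma(t)$. By induction
on length, $\gamma$ is a play-measure below $g$.
\end{proof}

Trimming one series at stage $j+1$ forces us to trim the other at stage $j$.
We therefore work backwards from a finite horizon, and then remove the
horizon by compactness.

\begin{lemma}\label{lem:refine}
Let $\sigma=\sum_n\xi_n=\sum_n\eta_n$ be two decompositions into
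play-measures of a play-measure of weight $1$. Then there are reals
$d_j\to0$, natural numbers $m_j$, and play-measures $\xi_n^j,\eta_n^j$
$(n,j\in\N)$ with the following properties, where $X^j=\sum_n\xi_n^j$ and
$Y^j=\sum_n\eta_n^j$:
\begin{enumerate}
\item[(a)] $\xi_n^j\le\xi_n^{j+1}\le\xi_n$ and
           $\eta_n^j\le\eta_n^{j+1}\le\eta_n$;
\item[(b)] $X^j\le Y^{j+1}$ and $Y^j\le X^{j+1}$;
\item[(c)] $w(X^j)\ge1-d_j$ and $w(Y^j)\ge1-d_j$;
\item[(d)] $\xi_n^j=\eta_n^j=0$ whenever $n\ge m_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d_0=1$. Given $d_j$, choose $m_j$ so that $\sum_{n\ge m_j}w(\xi_n)$ and
$\sum_{n\ge m_j}w(\eta_n)$ are both at most $d_j/2$, and put
$d_{j+1}=d_j/(2m_j+2)$. For $h\in\N$, let $P_h$ be the set of families of
play-measures $(\xi_n^j,\eta_n^j)_{n,j}$ that satisfy (a)--(c) for all $j$,
and (d) for $j<h$. We need a point of $\bigcap_h P_h$.

First we show that $P_h$ is nonempty. For $j\ge h$, put $\xi_n^j=\xi_n$ and
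$\eta_n^j=\eta_n$. For $j=h-1,\ldots,0$ in turn, let
$\beta=\sigma-Y^{j+1}$, a play-measure of weight at most $d_{j+1}$. For
$n<m_j$, obtain $\xi_n^j$ by applying Lemma~\ref{lem:trim} to $\xi_n^{j+1}$
and $\beta$. For $n\ge m_j$, put $\xi_n^j=0$. Define $\eta_n^j$
symmetrically, using $\sigma-X^{j+1}$. Then (a) and (d) hold, and by symmetry
we need only check the first halves of (b) and (c).

For (b), let $s$ be a play with $X^j(s)>0$, and pick $n$ with
$\xi_n^j(s)>0$. Then $\xi_n^j(s)\le\xi_n(s)-\beta(s)$, while
$\xi_l^j(s)\le\xi_l(s)$ for every other $l$. Summing gives
\[
  X^j(s)\le\sigma(s)-\beta(s)=Y^{j+1}(s).
\]
For (c), in passing from $X^{j+1}$ to $X^j$ we discard terms of total weight
at most $d_j/2$, and each of the other $m_j$ terms loses weight at most
$d_{j+1}$. Hence
\[
  w(X^j)\ge(1-d_{j+1})-\tfrac12d_j-m_jd_{j+1}=1-d_j .
\]

Now regard a family as a point of the product of the intervals
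$[0,\xi_n(s)]$ and $[0,\eta_n(s)]$, taken over all $n$, $j$ and plays $s$.
This product is compact by Tychonoff's theorem. The set $P_h$ is defined by
equations and non-strict inequalities between constants, coordinates and
sums of coordinates. The infinite sums are those over $k$ in the definition
of a play-measure and those over $n$ in $X^j$ and $Y^j$. They are continuous
on the product, being dominated termwise by the fixed convergent series
$\sum_k\xi_n(t.k)$ and $\sum_n\xi_n(s)$, or their counterparts for $\eta$.
So $P_0\supseteq P_1\supseteq\cdots$ are nonempty closed sets, and they have
a common point.
\end{proof}

\begin{theorem}\label{thm:all}
Over any signature, two programs are tensor-equivalent if and only if they
are trace equivalent.
\end{theorem}
\begin{proof}
Again one direction is soundness. Let $\Tr(M)=\Tr(N)=\sigma$. By
Lemma~\ref{lem:series}, write $M=\sum_n\pr{\xi_n}$ and $N=\sum_n\pr{\eta_n}$
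with all $\xi_n$ and $\eta_n$ well-founded. Apply Lemma~\ref{lem:refine},
and read any term with superscript $-1$ as $0$. By (a) and (c), we have
pointwise
\[
  0\le\xi_n-\xi_n^j\le\sigma-X^j\le d_j ,
\]
so $\xi_n=\sum_j(\xi_n^j-\xi_n^{j-1})$. By (a) and (d), each $X^j$ is
well-founded. We may therefore apply \eqref{eq:add}, first to each $\xi_n$
and then to each $X^j-X^{j-1}$:
\begin{align*}
  M&=\sum_n\sum_j\pr{\xi_n^j-\xi_n^{j-1}}\\
   &=\sum_j\sum_n\pr{\xi_n^j-\xi_n^{j-1}}
    =\sum_j\pr{X^j-X^{j-1}} .
\end{align*}
In the same way, $N=\sum_j\pr{Y^j-Y^{j-1}}$. The partial sums of these two
series have traces $X^j$ and $Y^j$, which interleave by (b).
Lemma~\ref{lem:inter} gives $M\equiv N$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Tensor completeness reduces to writing two trace equivalent programs as
interleaving series of well-founded pieces. For finitary signatures, this is
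achieved by spreading each piece over infinitely many terms
(Theorem~\ref{thm:fin}). For arbitrary signatures, it is achieved by
trimming and compactness (Theorem~\ref{thm:all}).

The general theorem also answers two reformulations of the problem given in
\cite{BGL}. First, programs modulo $\equiv$ form a cancellative
$\omega$-convex space, since they embed into the play-measures. Second,
\cite[Thm.~IX.4]{BGL} shows that tensor completeness is equivalent to the
following statement, which therefore holds: for every signature $S$, their
monad $\mathsf{Vict}_S$ of victorious strategies is the tensor of the free
monad on $S$ with the countable distribution monad. We have not revisited
their separate characterization of the definable strategies.

\end{document}
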